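\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\ad}{\operatorname{ad}}

\title{Left $3$-Engel elements with non-nilpotent\\ normal closure: a short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
\noindent Noce, Tracey and Traustason showed that a left $3$-Engel element of a locally finite $2$-group can have non-nilpotent normal closure. We prove this, for all primes at once, from one commutator identity for $2\times 2$ matrices.
\end{abstract}

\noindent{\footnotesize 2020 Mathematics Subject Classification: 20F45, 20F19}

\section{Introduction}

Let $x$ be an element of a group $G$. We write $[g,x]=g^{-1}x^{-1}gx$ and take longer commutators to be left-normed. One calls $x$ a left $n$-Engel element if
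$$[g,\underbrace{x,\ldots ,x}_{n}]=1$$
for every $g\in G$. Such an element belongs to the Hirsch-Plotkin radical when $G$ is finite \cite{Baer} or solvable \cite{Gru}. For $n=2$ no hypothesis on $G$ is needed, as the normal closure $\langle x\rangle^{G}$ is then abelian. For $n=3$, Jabara and Traustason \cite{JT} proved that $\langle x\rangle^{G}$ is locally nilpotent whenever $x$ has odd order.

\medskip\noindent
More is known about right $3$-Engel elements, those satisfying $[x,g,g,g]=1$ for every $g\in G$. By a theorem of Newell \cite{New} their normal closures have nilpotency class at most $3$. Noce, Tracey and Traustason \cite{NTT} showed that this has no left-handed counterpart: there is a locally finite $2$-group with a left $3$-Engel involution whose normal closure is not nilpotent. Their proof builds a group of operators on a Lie algebra and establishes a normal form for its elements. Hadjievangelou and Traustason \cite{HT} extended the construction to an infinite family of $2$-groups. Examples for odd primes were found by Hadjievangelou, Noce and Traustason \cite{HNT}, through a considerably longer analysis of a group and a Lie algebra given by relations.

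\medskip\noindent
In Section 2 we obtain the theorem of \cite{NTT}, together with its analogue for odd primes, without Lie algebras or commutator collection. The idea is to place $x$ in a normal subgroup $N$ on which commutation with $x$ amounts to multiplication by a ring element of square zero. One commutator with $x$ takes any element of $G$ into $N$, and two more give the identity. The conjugates of $x$, on the other hand, supply infinitely many ring elements of square zero, and a product of distinct ones never vanishes. Section 3, which is independent of Section 2, gives a short proof that the particular group of \cite{NTT} has the same property.

\medskip\noindent
The ingredients are old. Gupta and Levin \cite{GL} used triangular $2\times 2$ matrices over a group ring to construct Engel groups having an element with non-nilpotent normal closure. Extensions of a similar shape are familiar as examples of Baer groups that are not Fitting groups (for these classes see \cite{Rob2}). Commuting variables of square zero also appear in \cite{NTT}, in the guise of a modified union of sets. What we add is the observation that a construction of this classical kind already yields a left $3$-Engel element.

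\section{A solvable $p$-group with a left $3$-Engel element $x$ where $\langle x\rangle^{G}$ is not nilpotent}

Let $p$ be any prime and let $E$ be an infinite elementary abelian $p$-group, written additively. Consider the commutative algebra
$$R={\mathbb F}_{p}[\,t_{e}:e\in E\,]/(\,t_{e}^{2}:e\in E\,),$$
in which the products of distinct variables form a basis. As $(1+t_{e})^{p}=1$, the units $1+t_{e}$ generate an elementary abelian $p$-group $B$. Let $N$ be the group of all matrices
$$(b,a):=\begin{pmatrix} b&0\\ a&1\end{pmatrix},\qquad b\in B,\ a\in R,$$
so that $(b,a)(b',a')=(bb',ab'+a')$. We let $f\in E$ act on $R$ as the algebra automorphism $t_{e}\mapsto t_{e+f}$. This preserves $B$, so $E$ acts entrywise on $N$. Put
$$G=N\rtimes E,\qquad x_{e}=(1+t_{e},0),\qquad x=x_{0}.$$
Each $x_{e}$ is the conjugate of $x$ by $e$, and has order $p$.

\begin{lemm}\label{basic}
(a) $G$ is a locally finite $p$-group. It has derived length at most $3$ and exponent dividing $p^{3}$.\\
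(b) $[(b,a),x_{e}]=(1,at_{e})$ for all $(b,a)\in N$ and $e\in E$.
\end{lemm}
{\bf Proof}\ \ (a) Let $M=\{(1,a):a\in R\}$. The factors of the normal series $1\leq M\leq N\leq G$ are $(R,+)$, $B$ and $E$, all elementary abelian $p$-groups. This gives the two bounds. For a finite subgroup $F$ of $E$, the $t_{e}$ with $e\in F$ generate a finite $F$-invariant subring $R_{F}$ of $R$. Every finite subset of $G$ lies in one of the finite groups $(N\cap \mbox{GL}_{2}(R_{F}))\rtimes F$.

\medskip\noindent
(b) Both $(b,a)\,x_{e}$ and $x_{e}\,(b,a)\,(1,at_{e})$ are equal to $(b+bt_{e},\,a+at_{e})$. $\Box$

\begin{theo}\label{main}
The element $x$ of the locally finite $p$-group $G$ is left $3$-Engel, and $\langle x\rangle^{G}$ is not nilpotent.
\end{theo}
{\bf Proof}\ \ Let $g\in G$. Since $x$ lies in the normal subgroup $N$, we have $[g,x]=(b,a)$ for some $b\in B$ and $a\in R$. By Lemma \ref{basic}(b),
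$$[g,x,x]=(1,at_{0})\qquad\mbox{and}\qquad [g,x,x,x]=(1,at_{0}^{2})=1.$$
The subgroup $\langle x\rangle^{G}$ contains every $x_{e}$, and also $y=[(1,1),x]=(1,t_{0})$. For any $n$ and any distinct non-zero $e_{1},\ldots ,e_{n}\in E$, the same identity gives
$$[y,x_{e_{1}},\ldots ,x_{e_{n}}]=(1,t_{0}t_{e_{1}}\cdots t_{e_{n}})\neq 1.$$
Hence $\langle x\rangle^{G}$ is not nilpotent. $\Box$

\medskip\noindent
The case $p=2$ is the theorem of \cite{NTT}, and odd $p$ gives that of \cite{HNT}.

\medskip\noindent
{\bf Remark}. Derived length $3$ is the least possible. If $h$ is a left $3$-Engel element of a metabelian group $H$, then $K=H'\langle h\rangle$ is normal in $H$ and $\gamma_{4}(K)=[H',h,h,h]=1$. So $\langle h\rangle^{H}$ is nilpotent.

\medskip\noindent
Three further properties are proved in \cite{NTT} for the example given there. Its exponent divides $32$, its $r$-generator subgroups have $r$-bounded class, and any $r$ conjugates of the Engel element generate a group of class at most $4r+2$. For $p=2$ our group has exponent dividing $8$ by Lemma \ref{basic}. We now turn to the other two properties.

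\begin{prop}
(a) Every $r$-generator subgroup of $G$ has order, and hence nilpotency class, bounded in terms of $p$ and $r$.\\
(b) Any $r$ conjugates of $x$ generate a nilpotent group of class at most $r$. This bound is attained for every $r\geq 1$.
\end{prop}
{\bf Proof}\ \ (a) By Schreier's lemma, a subgroup of index $k$ in an $r$-generator group is generated by at most $rk$ elements. If $H\leq G$ has $r$ generators, then $|H:H\cap N|\leq p^{r}$. So $H\cap N$ is generated by $s=rp^{r}$ elements, and $|H\cap N:H\cap M|\leq p^{s}$. The elementary abelian group $H\cap M$ is then generated by $sp^{s}$ elements.

\medskip\noindent
(b) As $Rt_{0}$ is an ideal of $R$, the subgroup $T=\{(1,a):a\in Rt_{0}\}$ is normal in $N$. By Lemma \ref{basic}(b), $x$ centralises both $T$ and $N/T$. Thus $\langle x\rangle T$ is an abelian normal subgroup of $N$, and so are its conjugates in $G$. Fitting's theorem \cite[5.2.8]{Rob1} says that the product of two normal nilpotent subgroups of classes $c$ and $d$ has class at most $c+d$. The upper bound follows.

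For $r=1$ the bound is clearly attained. For $r\geq 2$ take the conjugate $x^{(1,1)}=(1+t_{0},-t_{0})$ and distinct non-zero $e_{1},\ldots ,e_{r-1}\in E$. Then
$$[x^{(1,1)},x_{e_{1}},\ldots ,x_{e_{r-1}}]=(1,-t_{0}t_{e_{1}}\cdots t_{e_{r-1}})\neq 1.\quad \Box$$

\section{The example of Noce, Tracey and Traustason}

The main theorem of \cite{NTT} is stated for one specific group. We show that this statement too has a short proof. The construction, the vanishing of $\ad(z)\ad(y)\ad(z)$ and the commutator relations below come from \cite{NTT}. We avoid the normal form used there by noting that the group normalises the space of adjoint operators.

\medskip\noindent
Let $L$ be the vector space over ${\mathbb F}_{2}$ with basis $z,u_{A},v_{A},w_{A}$, where $A$ runs over the non-empty subsets of ${\mathbb N}$. (In \cite{NTT}, $L$ and $z$ are called $V^{*}$ and $x$.) Give $L$ the alternating product in which the only non-zero products of basis elements are, up to order,
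$$w_{A}z=u_{A},\quad u_{A}v_{B}=u_{A\cup B},\quad v_{A}w_{B}=w_{A\cup B},\quad w_{A}u_{B}=v_{A\cup B},$$
with $A\cap B=\emptyset$. This is a Lie algebra. Indeed, the Jacobi identity reduces, on dropping subscripts, to the triples $(u,v,w)$, $(z,u,v)$, $(z,u,w)$ and $(z,v,w)$, for which the sums are $v+v$, $0$, $0$ and $u+u$. Write $\ad(y)$ for right multiplication by $y$, and $\bar{y}=1+\ad(y)$.

\begin{lemm}\label{sand}
If $s$ is a basis element and $y\in L$, then $\ad(s)^{2}=0$ and $\ad(s)\ad(y)\ad(s)=0$.
\end{lemm}
{\bf Proof}\ \ If $s$ has subscript $A$, then $Ls$ and $(Ls)L$ lie in the span of the basis elements whose subscripts contain $A$. If $s=z$, they lie in the span of the $u_{B}$ and $v_{B}$. In either case $s$ annihilates this span. $\Box$

\medskip\noindent
In particular $\bar{s}$ is invertible with $\bar{s}^{2}=1$. The group of \cite{NTT} is the group $\Gamma$ generated by the $\bar{s}$, with $s$ running over the basis.

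\begin{theo}
The group $\Gamma$ is a locally finite $2$-group, $\bar{z}$ is a left $3$-Engel element of $\Gamma$, and $\langle \bar{z}\rangle^{\Gamma}$ is not nilpotent.
\end{theo}
{\bf Proof}\ \ Put $Z=\ad(z)$ and take $n$ further basis elements $s_{1},\ldots ,s_{n}$. In a non-zero product of $Z$ and the $\ad(s_{i})$, no subscript is repeated and no two factors $Z$ are adjacent, so the length is at most $2n+1$. These operators therefore generate a finite nilpotent algebra $J$, and $\bar{z},\bar{s}_{1},\ldots ,\bar{s}_{n}$ lie in the finite $2$-group $1+J$.

\medskip\noindent
Lemma \ref{sand} gives $\bar{s}\ad(y)\bar{s}=\ad(y+ys)$, so $\Gamma$ normalises $\ad(L)$. Thus for $g\in\Gamma$ we have $\bar{z}^{g}=1+Y$, where $Y\in\ad(L)$ and $Y^{2}=Z^{2}=ZYZ=0$. Every word of length at least $4$ in $Y$ and $Z$ is then zero. Since $\bar{z}$ inverts $[g,\bar{z}]=(1+Y)(1+Z)$, we get
$$[g,\bar{z},\bar{z},\bar{z}]=[g,\bar{z}]^{4}=1+(Y+Z+YZ)^{4}=1.$$
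Finally, for basis elements $s$ and $t$, all words of length $3$ in $\ad(s)$ and $\ad(t)$ vanish by Lemma \ref{sand}. Hence $[\bar{s},\bar{t}\,]=(\bar{s}\bar{t})^{2}=\overline{st}$. So $\langle \bar{z}\rangle^{\Gamma}$ contains $\bar{u}_{\{i\}}=[\bar{w}_{\{i\}},\bar{z}]$ and, for $i\neq j$, also $\bar{v}_{\{i,j\}}=[\bar{u}_{\{i\}},\bar{w}_{\{j\}}]$. For every $n$,
$$[\bar{u}_{\{1\}},\bar{v}_{\{2,3\}},\ldots ,\bar{v}_{\{2n,2n+1\}}]=\bar{u}_{\{1,\ldots ,2n+1\}},$$
and this operator is non-trivial because it moves $v_{\{2n+2\}}$. $\Box$

\end{document}
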